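\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{cor}{\bf Corollary}[section]
\newtheorem{defi}{\bf Definition}[section]
\newtheorem{nota}{\bf Notation}[section]
\newtheorem{lem}{\bf Lemma}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\begin{center}
{\bf Non-extremal triple arrays from resolvable designs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a symmetric $2-(p,r,\lambda)$ design and a resolvable $2-(q,r,\mu)$ design with $p$ parallel classes always yield a $p\times q$ triple array on $pq/r$ symbols, provided that $r$ exceeds an absolute constant. In particular, for every sufficiently large prime power $s$ there is an $(s^2+s+1)\times(s+1)(s^2+1)$ triple array on $(s^2+1)(s^2+s+1)$ symbols. This is the first infinite series of non-extremal triple arrays. Such arrays were previously known for only two parameter sets. The new arrays are as far from extremal as their replication number allows.
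\end{abstract}

\section{Introduction}

Let $p,q\geq 2$. A $p\times q$ array filled with $v$ symbols is \textbf{binary} if no row or column contains a symbol twice. It is \textbf{equi-replicate} if every symbol fills the same number $r=pq/v$ of cells, called the \textbf{replication number}. A binary equi-replicate array is a \textbf{triple array} if there are constants $\lambda_{RR},\lambda_{CC},\lambda_{RC}$ such that
\begin{itemize}
\item (RR) the symbol sets of two different rows always meet in $\lambda_{RR}$ symbols,
\item (CC) the symbol sets of two different columns always meet in $\lambda_{CC}$ symbols,
\item (RC) the symbol sets of a row and a column always meet in $\lambda_{RC}$ symbols.
\end{itemize}
Double counting gives
\begin{equation}\label{par}
\lambda_{RR}=\frac{q(r-1)}{p-1},\qquad \lambda_{CC}=\frac{p(r-1)}{q-1},\qquad \lambda_{RC}=r.
\end{equation}
The array is \textbf{non-trivial} if $\max(p,q)<v<pq$. Triple arrays go back to Agrawal \cite{agr}. Their optimality as statistical designs was shown by Bagchi and Shah \cite{bs}.

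A non-trivial triple array has $v\geq p+q-1$ (Bagchi \cite{sb}, McSorley et al \cite{mc}), and it is called \textbf{extremal} when equality holds. Three infinite series of non-trivial triple arrays have been constructed. They are the Paley triple arrays of Preece et al \cite{pre}, the arrays which Nilson and Cameron \cite{nc} obtain from difference sets, and the arrays which Bagchi and Bagchi \cite{bb} obtain from ovals (see also the account in \cite{cyz}). All three series are extremal.

Very little is known about \textbf{non-extremal} triple arrays, those with $p+q-1<v<pq$. In 1973 Preece asked for a $7\times 15$ triple array on $35$ symbols. One was found by computer some thirty years later \cite{mc}, and Yucas \cite{yu} explained its structure. It remained the only example until Gordeev and \"Ohman \cite{go} found more arrays with these parameters, as well as $21\times 15$ arrays on $63$ symbols. To our knowledge no other parameters have been realized, up to transposition. In this paper we construct infinitely many non-extremal triple arrays. The following elementary bound shows how far from extremal a triple array can be.

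\begin{theo}\label{upper}
Every non-trivial $p\times q$ triple array on $v$ symbols satisfies
$$1\leq \frac{v}{p+q-1}\leq \frac{(r-1)^2+1}{r}.$$
\end{theo}

Only the upper bound needs proof. By (\ref{par}), the integer $d=\lambda_{RR}\lambda_{CC}-(r-1)^2$ equals $(r-1)^2(p+q-1)/((p-1)(q-1))$, so that $d\geq1$. Hence $rv/(p+q-1)=\lambda_{RR}\lambda_{CC}/d=1+(r-1)^2/d\leq 1+(r-1)^2$. Our series attains this upper bound.

We use the following notion from \cite{go}.

\begin{defi}
An \textbf{un-ordered triple array} consists of $p$ row sets of size $q$ and $q$ column sets of size $p$ in a set of $v$ symbols, such that each symbol is in $r$ row sets and $r$ column sets and (RR), (CC), (RC) hold. It is \textbf{orderable} if these sets are the symbol sets of the rows and columns of a triple array.
\end{defi}

Recall that a $2-(q,r,\mu)$ \textbf{design} is a family of $r$-subsets (blocks, possibly repeated) of a $q$-set which covers every pair of points $\mu$ times. We always assume $2\leq r<q$. The design is \textbf{symmetric} if it has $q$ blocks. In that case each point is in $r$ blocks and any two blocks have $\mu$ common points. It is \textbf{resolvable} if its blocks are divided into \textbf{parallel classes}, each of which partitions the point set. Generalizing the analysis of Yucas, Gordeev and \"Ohman \cite{go} gave the following construction.

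\begin{nota}\label{constr}
Let $D_1$ be a symmetric $2-(p,r,\lambda)$ design on a set $I$. We call its points \textbf{rows} and its blocks \textbf{lines}. Let $D_2$ be a resolvable $2-(q,r,\mu)$ design on a set $J$, with $p$ parallel classes. We call its points \textbf{columns} and its blocks \textbf{symbols}. A \textbf{labelling} is a bijection $\pi$ from the parallel classes to the lines. For a symbol $y$, let $J(y)$ be its set of columns, and let $I(y)$ be the line which labels its class. We write $\mathbb{B}(D_1,D_2,\pi)$ for the system of row sets $\{y:i\in I(y)\}$, $i\in I$, and column sets $\{y:P\in J(y)\}$, $P\in J$.
\end{nota}

This is a $p\times q$ un-ordered triple array on $pq/r$ symbols, with $\lambda_{RR}=\lambda q/r$, $\lambda_{CC}=\mu$ and $\lambda_{RC}=r$. A triple array obtained by ordering it is called \textbf{resolvable}. The construction gives an infinite series of non-extremal \emph{un-ordered} triple arrays \cite{go}, and the obstacle has been to order them. This is not always possible: Gordeev and \"Ohman found $7\times15$ un-ordered triple arrays which are not orderable.

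Our main result (Theorem \ref{main} below) is that, when $r$ is large, $\mathbb{B}(D_1,D_2,\pi)$ is orderable for \emph{any} $D_1,D_2$ and almost every labelling $\pi$. Thus, apart from finitely many parameter sets, a resolvable triple array exists exactly when the two designs exist. This is the resolvable counterpart of the conjecture of Agrawal \cite{agr}, which predicts an extremal triple array from every symmetric design of order greater than two. Taking for $D_2$ the lines of $PG(3,s)$, we get the series announced in the abstract (Corollary \ref{series}).

The proof is probabilistic. An ordering is a triangle decomposition of a certain tripartite graph. We follow the scheme of reserve, absorber, boosting and nibble used for the existence of designs by Keevash \cite{ke}, by Glock et al \cite{gklo} and, in the form closest to ours, by Delcourt and Postle \cite{dp}. Their decomposition theorems do not apply, because our graph is sparse and highly structured. In the main example it has about $3s^5$ edges, each in only $s+1$ triangles. The main new step is to show, by a spectral argument, that after a random labelling every short cycle bounds many well spread triangulated discs. Filling cycles by cones is familiar from the topology of random complexes \cite{lm}. To pass from short cycles to a full absorber we use a filling lemma for the hypercube and the routing method of Valiant and Brebner \cite{vb}. As in Chen et al \cite{cfs}, we realize the edges of an auxiliary multigraph by directed trails.

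\section{Construction}

We begin by restating the ordering problem.

\begin{nota}
Let $D_1,D_2,\pi$ be as in Notation \ref{constr}. Let $G$ be the directed graph whose vertices are the rows, columns and symbols. Its edges are the \textbf{cells} $iP$ ($i\in I$, $P\in J$), the pairs $Py$ with $P\in J(y)$, and the pairs $yi$ with $i\in I(y)$. Its triangles are the triples $(i,P,y)$ with $i\in I(y)$ and $P\in J(y)$. Every edge lies in exactly $r$ triangles. The in-degree and out-degree of a vertex $w$ have a common value $\deg w\in\{q,p,r\}$.

A real function on the edges is a \textbf{circulation} if inflow equals outflow at each vertex. We identify edge sets with their indicator functions, and call a set \textbf{balanced} if it is a circulation. For a real function $x$ on the triangles, $\partial x$ is the circulation $f\mapsto\sum_{t\ni f}x(t)$.

From now on $r$ is sufficiently large, and all implied constants are absolute. We write $X\lesssim Y$ if $X\leq Y(\log r)^C$ for an absolute constant $C$. An event is \textbf{overwhelmingly likely} if its failure probability is eventually smaller than each fixed negative power of $r$.
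\end{nota}

Suppose the edges of $G$ are partitioned into triangles. Place $y$ in the cell $iP$ whenever $(i,P,y)$ is one of these triangles. Each cell receives one symbol, and each symbol occurs once in each of its rows and once in each of its columns. So such a \textbf{triangle decomposition} orders $\mathbb{B}(D_1,D_2,\pi)$.

Besides the usual estimates for the binomial distribution, we use the following three results.

\medskip\noindent
(C) \emph{Chernoff's bound.} Let $X_1,X_2,\dots\in[0,a]$ be finitely many random variables, revealed in turn, whose conditional expectations given the past always sum to at most $M$. Then $\PP(\sum X_k\geq 2M+au)\leq e^{-u}$ for $u\geq0$. The same holds for a sample without replacement from a list of numbers in $[0,a]$, if $\EE\sum X_k\leq M$ (Hoeffding \cite{ho}).

\medskip\noindent
(A) \emph{The matrix Azuma inequality} \cite[Theorem 7.1]{tr}. Let $X_1,\dots,X_k$ be a martingale difference sequence of symmetric $N\times N$ matrices of operator norm at most $a$. Then $\PP(\|\sum X_l\|\geq u)\leq 2N\exp(-u^2/(8ka^2))$.

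\medskip\noindent
(N) \emph{The nibble} (Ehard et al \cite[Theorem 1.2]{egj}, with $\delta=1/2$). Let $\varepsilon=1/900$ and let $D$ be large. Let $\mathcal H$ be a $3$-uniform hypergraph with degrees at most $D$, codegrees at most $D^{1/2}$, and at most $\exp(D^{\varepsilon^2})$ edges. Suppose we are given at most $\exp(D^{\varepsilon^2})$ non-negative functions $\omega$ on its edges, each with sum $\omega(\mathcal H)\geq D^{3/2}\max\omega$. Then $\mathcal H$ has a matching on which each $\omega$ has sum $(1\pm D^{-\varepsilon})\omega(\mathcal H)/D$.

\begin{lem}\label{arith}
(a) We have $\mu<p\leq r^2$, $q\leq r^3$ and $\lambda p<r^2<2\lambda p$.

(b) For distinct symbols $y,z$, we have $|J(y)\cap J(z)|\leq\min(\lambda\mu,\ \mu\sqrt r)$.
\end{lem}

\textbf{Proof:} Part (a) follows from $\lambda(p-1)=r(r-1)$ and $\mu(q-1)=p(r-1)$. Part (b) is clear if $\mu=1$, so let $\mu>1$. Since $r$ divides $q$, the second equation gives $p=\mu+tr$ with an integer $t\geq1$. The first then gives $\lambda(\mu-1)=kr$, where $k=r-1-\lambda t$. Here $1\leq k<\mu-1$, as $\lambda<r$. In particular $\lambda\mu>r$. Also $(k+1)(\mu-1)=r(\mu-1-kt)$ is a positive multiple of $r$, so $\mu^2>r$. Both bounds in (b) therefore exceed the block size $r$. $\Box$

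\medskip
\textbf{The choice of the labelling.}

\begin{nota}
Put $\Delta=r\lambda^2\mu$. A \textbf{spoke} at a column $T$ is a pair $(y,P)$ with $T,P\in J(y)$ and $P\neq T$. There are $p(r-1)$ spokes at $T$. Given a row $j$, the spoke is \textbf{admissible} if $\lambda\geq100$ or $j\notin I(y)$. By Lemma \ref{arith}(a), the proportion of inadmissible spokes is $O(1/r)$.

Let $H(T,j)$ be the following multigraph on the admissible spokes at $T$. Its edges are called \textbf{steps}. If $y\neq y'$ and $P\neq P'$, there is one step between $(y,P)$ and $(y',P')$ for each symbol $z\neq y,y'$ and row $i\neq j$ such that
$$P,P'\in J(z),\qquad j\in I(z),\qquad i\in I(y)\cap I(z)\cap I(y').$$
There are no other steps. The labelling $\pi$ is \textbf{good} if the following hold.

(G1) For each column $T$, row $i$ and symbol $z$, at most $\lambda\mu\log^2r$ spokes $(y,P)$ at $T$ satisfy $y\neq z$, $P\in J(z)$ and $i\in I(y)$.

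(G2) For all $T,j$, the second smallest eigenvalue of the Laplacian of $H(T,j)$ is at least $10^{-10}\Delta$.
\end{nota}

\begin{lem}\label{good}
A uniformly random labelling is overwhelmingly likely to be good.
\end{lem}

\textbf{Proof:} Fix $T$ and $z$. For a class $\sigma$, let $y$ be its symbol through $T$. Put $a_\sigma=|(J(y)\cap J(z))\setminus\{T\}|$ if $y\neq z$, and $a_\sigma=0$ if $y=z$. Then $\sum_\sigma a_\sigma\leq r\mu$, and Lemma \ref{arith}(b) bounds each $a_\sigma$. The number in (G1) is the sum of $a_\sigma$ over the classes whose label contains $i$. These form a random $r$-subset of the $p$ classes, so the mean is at most $r^2\mu/p<2\lambda\mu$. Thus (G1) follows from (C) with $a=\lambda\mu$ and a union bound.

For (G2), divide the lines into $1000$ parts of size $(1+o(1))p/1000$, so that each row is on $(1+o(1))r/1000$ lines of each part. A random division has these properties. Let $\Theta$ be the union of two parts, and put $\theta=1/500$. Reveal which class receives each label in $\Theta$. Call these classes, their symbols, and the spokes using these symbols \textbf{old}. It is overwhelmingly likely that the bound in (G1) holds for the old spokes and, by (C) with $a=\mu\sqrt r$, that for all $T,z$
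\begin{equation}\label{old}
\#\{\text{old spokes }(y,P)\text{ at }T:\ y\neq z,\ P\in J(z)\}\leq3\theta r\mu .
\end{equation}
Condition on such an outcome. Fix $T,j$ and let $\Omega$ be the set of old admissible spokes at $T$. Then $|\Omega|=(1+o(1))\theta pr$.

Let $m\notin\Theta$ be a line through $j$, and let $\sigma$ be a class which is not old. Let $\Lambda_{m,\sigma}$ be the Laplacian of the multigraph on $\Omega$ formed by the steps with $z\in\sigma$ which would exist if $\pi(\sigma)=m$. From a given spoke $(y,P)$, the symbol $z$ is determined, there are at most $\lambda$ choices of $i\in m\cap I(y)$, and then at most $\lambda\mu\log^2r$ choices of $(y',P')$. Hence $\|\Lambda_{m,\sigma}\|\leq 2\Delta\log^2r/r$. The matrix
$$X=\sum_{m\ni j,\ m\notin\Theta}\Lambda_{m,\pi^{-1}(m)}$$
is the Laplacian of a subgraph of $H(T,j)$. Reveal the classes $\pi^{-1}(m)$ in this sum one at a time; there are at most $r$ of them. Two outcomes at one stage can be coupled by interchanging two classes, which alters at most two summands. So the differences of the Doob martingale of $X$ have norm at most $4\Delta\log^2r/r$. By (A), it is overwhelmingly likely that $\|X-\EE X\|\leq\theta\Delta/100$.

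Now $\EE X$ is a weighted Laplacian. If $y\neq y'$ and $P\neq P'$, the weight of the pair $(y,P),(y',P')$ is $\alpha\beta/(p-|\Theta|)$. Here $\alpha$ is the number of symbols through $P$ and $P'$ which are not old, and $\beta$ is the number of pairs $(m,i)$ with
\begin{equation}\label{pairs}
i\in I(y)\cap I(y'),\qquad i\neq j,\qquad m \text{ a line through } i \text{ and } j,
\end{equation}
for which $m\notin\Theta$. Call the pair of spokes \textbf{heavy} if $y\neq y'$, $P\neq P'$, $\alpha\geq\mu/2$ and $\beta\geq\lambda^2/2$. Fix $(y,P)\in\Omega$. We count the $(y',P')\in\Omega$ which do not form a heavy pair with it.

(i) At most $r+\mu=o(|\Omega|)$ of them have $y'=y$ or $P'=P$.

(ii) If $P'\neq P$ and $\alpha<\mu/2$, then more than $\mu/2$ old symbols $z$ contain $P$ and $P'$. There are $|\Theta|$ old symbols through $P$, and at most $\mu$ of them contain $T$. By (\ref{old}), the number of such spokes is at most
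$$(2/\mu)(3\theta r\mu|\Theta|+\mu r)=(6\theta+o(1))|\Omega|.$$

(iii) Let $y'\neq y$. Put $\chi=1$ if $j\in I(y)$ and $\chi=0$ otherwise. By admissibility, $\chi/\lambda\leq1/100$. There are at least $\lambda(\lambda-\chi)$ pairs as in (\ref{pairs}). So if $\beta<\lambda^2/2$, then at least $\lambda^2/3$ of them have $m\in\Theta$. On the other hand, at most $2\theta r\lambda+\chi r$ pairs $(m,i)$ satisfy $j\in m\in\Theta$ and $i\in m\cap I(y)$. Each such $i$ lies in $I(y')$ for at most $2\theta r$ old symbols $y'$ through $T$. Since $r^2<2\lambda p$, the number of these $y'$ with $\beta<\lambda^2/2$ is at most
$$(3/\lambda^2)(2\theta r\lambda+\chi r)\,2\theta r\leq(24\theta+0.12)\,\theta p .$$
They account for at most $(24\theta+0.12+o(1))|\Omega|$ spokes.

The total is less than $|\Omega|/4$. Thus the heavy pairs form a complete graph minus a graph of maximum degree below $|\Omega|/4$. The Laplacian of this graph is at least $|\Omega|/2$ on vectors of sum zero. Heavy pairs have weight at least $\lambda^2\mu/(4p)$. So on such vectors $\EE X\geq(1-o(1))\theta\Delta/8$, and it is overwhelmingly likely that $X\geq\theta\Delta/10$.

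Let $\Lambda$ be the Laplacian of $H(T,j)$ and let $N$ be its number of vertices. We have shown that every real function $\phi$ on the admissible spokes satisfies
$$\phi^{\top}\Lambda\phi\ \geq\ \frac{\theta\Delta}{10N}\sum_{\{\xi,\xi'\}\subseteq\Omega}(\phi(\xi)-\phi(\xi'))^2 .$$
By a union bound we may assume this for all $T,j,\Theta$. Any two admissible spokes lie in $\Omega$ for some $\Theta$. Summing over the $\binom{1000}{2}$ choices of $\Theta$ gives (G2). $\Box$

\medskip
For the rest of the construction we fix a good labelling.

\begin{lem}\label{steps}
A vertex of $H(T,j)$ is on at most $\Delta\log^2r$ steps. For any vertex $w$ of $G$, the number of steps from a given spoke $(y,P)$ with $w\in\{z,i,P',y'\}$ is $\lesssim\Delta r^{-1/2}$.
\end{lem}

\textbf{Proof:} Distinct symbols with a common column lie in different classes, so their lines meet in $\lambda$ rows. Given $z$, there are at most $\lambda$ choices of $i$, and by (G1) at most $\lambda\mu\log^2r$ choices of $(y',P')$. There are at most $r$ choices of $z$. This proves the first claim and the case $w=z$. Given $i$, there are at most $\lambda$ choices of $z$, and (G1) applies again. Given $P'$, we choose $y',i,z$ in at most $\mu\cdot\lambda\cdot\lambda$ ways. Given $y'$, we choose $i,z,P'$ in at most $\lambda\cdot\lambda\cdot\mu\sqrt r$ ways, by Lemma \ref{arith}(b). $\Box$

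\begin{nota}\label{walk}
The \textbf{walk} on $H(T,j)$ takes, in each unit of time, each available step with probability $1/(2\Delta\log^2r)$, and otherwise stays where it is. Put $n=\lceil\log^4r\rceil$. The \textbf{bridge} from $\xi$ to $\xi'$ is the walk of duration $3n$ from $\xi$, conditioned to end at $\xi'$.
\end{nota}

The transition matrix of the walk is symmetric and has non-negative eigenvalues. By (G2), all entries of its $k$-th power are $(1+o(1))/N$ when $k\geq n$. This has the following consequence.

\medskip\noindent
(B) If any one third of a bridge is hidden, the law of what remains is at most twice the law of two independent walks, one from each end.

\medskip
\textbf{Filling short cycles.}

A \textbf{disc} for a directed cycle $Z$ of $G$ is a family of $\lesssim1$ triangles with signs $\pm$, with the following property. The negative triangles decompose an edge set $B$ disjoint from $Z$, and the positive triangles decompose $B\cup Z$. We call $B$ the \textbf{interior} of the disc. Note that $\partial$ maps the disc to $Z$.

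\begin{lem}\label{disc}
There is a function $\kappa(g,t)\geq0$ of an edge $g$ and a triangle $t$ with the following properties.

(a) $\sum_t\kappa(g,t)\lesssim1$ for all $g$, and $\sum_g\kappa(g,t)\lesssim1/r$ for all $t$.

(b) $\sum_{t\ni f}\kappa(g,t)\lesssim r^{-1/2}$ for all edges $f\neq g$.

(c) Each directed cycle $Z$ of length at most $44$ has a random disc which contains any given triangle $t$ with probability at most $\sum_{g\in Z}\kappa(g,t)$.
\end{lem}

\textbf{Proof:} Write $Z$ as $P_1y_1i_1P_2y_2i_2\cdots P_\ell y_\ell i_\ell$, with indices modulo $\ell\leq14$. Choose $P_k'\in J(y_k)\setminus\{P_k\}$ and $i_k'\in I(y_k)\setminus\{i_k\}$ uniformly, and take the signed triangles
\begin{equation}\label{collar}
(i_k',P_k,y_k)-(i_k',P_k',y_k)+(i_k,P_k',y_k),\qquad 1\leq k\leq\ell .
\end{equation}
Call the $2\ell$ triples $(P_k,i_k',P_k')$ and $(P_k',i_k,P_{k+1})$ \textbf{passages}. Subtracting the boundaries of (\ref{collar}) from $Z$ leaves $\sum(jQ-jP)$, where the sum is over the passages $(P,j,Q)$.

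Choose a column $T$ uniformly. For each of the columns $P=P_k,P_k'$, choose a spoke $(y,P)$ at $T$ uniformly from the $\mu$ possibilities. For each passage $(P,j,Q)$, join the spokes of $P$ and $Q$ by a bridge in $H(T,j)$. We abandon the attempt if $T$ is one of these columns, or if a required spoke is inadmissible. Given $T\neq P$, the symbol $y$ is uniform among the $p$ symbols through $P$. So the attempt is abandoned with probability $O(1/r)$.

Delete the idle moments and concatenate the bridges. We get a cyclic sequence of spokes $(x_a,Q_a)$. The $(a-1)$-th spoke is joined to the $a$-th by a step with symbol $z_a$ and row $h_a$, in a graph $H(T,j_a)$. Write
$$[y;i,i';P,P']=(i,P,y)-(i,P',y)-(i',P,y)+(i',P',y).$$
Its boundary is $iP-iP'-i'P+i'P'$. Add to (\ref{collar}) the signed triangles
\begin{equation}\label{cone}
\sum_a\ [z_a;j_a,h_a;Q_a,Q_{a-1}]+\sum_a\ [x_a;h_a,h_{a+1};Q_a,T].
\end{equation}
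By the definition of a step, all of these are triangles of $G$. The boundary of (\ref{cone}) telescopes to $\sum_a(j_aQ_a-j_aQ_{a-1})=\sum(jQ-jP)$. So the total boundary is $Z$.

Call the attempt \textbf{successful} if it is not abandoned and the following vertices are all distinct: those of $Z$, the $P_k'$ and $i_k'$, the column $T$, all $x_a,z_a,h_a$, and the $Q_a$ inside the bridges. In that case inspection of (\ref{collar}) and (\ref{cone}) shows that each edge of $Z$ is in one of the triangles, and every other edge which occurs is in exactly two. Since the boundary is $Z$, these two have opposite signs, and we have a disc.

We claim that success has probability $1-o(1)$. The vertices chosen before the bridges coincide with probability $O(1/r)$. In particular, the spokes of two given distinct columns have the same symbol with probability $O(r/(q\mu))=O(1/p)$. Next, hide the first, the second or the last third of every bridge. Any two vertices in our list are both visible in at least one of these three cases. There are at most $28$ bridges. So by (B), at the cost of a constant factor, we may replace the visible parts by independent walks from the ends of the bridges. By Lemma \ref{steps}, each vertex introduced by such a walk repeats a given earlier vertex with conditional probability $\lesssim r^{-1/2}$. Only $\lesssim1$ vertices are involved, so the claim follows. Our random disc is the attempt conditioned on success.

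It remains to define $\kappa$. Say that a step \textbf{involves} the eight triangles
$$(i,P,z),\quad (j,P,z),\quad (i,P,y),\quad (i,T,y)$$
and the same four with $P',y'$ in place of $P,y$. Every triangle of (\ref{cone}) is involved in a step. Given a cell $f=jP$, choose $T$ and $(y,P)$ as above, and run the walk on $H(T,j)$ from $(y,P)$ for time $2n$. (Take no steps if $T=P$ or the spoke is inadmissible.) Let $\kappa_0(f,t)$ be the expected number of its steps which involve $t$. Then $\sum_t\kappa_0(f,t)\leq16n$. Apart from $f$, each edge of an involved triangle has a randomly chosen end, namely $T$, the first symbol $y$, or a vertex introduced by a step. Lemma \ref{steps} therefore gives $\sum_{t\ni f'}\kappa_0(f,t)\lesssim r^{-1/2}$ for $f'\neq f$.

As $f$ runs over all cells, each admissible spoke of each $H(T,j)$ is the starting point with total probability $1/(q\mu)$. The transition matrices are doubly stochastic, so
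$$\sum_f\kappa_0(f,t)=\frac{2n\,M(t)}{q\mu\cdot2\Delta\log^2r},$$
where $M(t)$ counts the choices of $T$, $j$ and a directed step of $H(T,j)$ involving $t$. We claim that $M(t)\lesssim r^3\lambda\mu$. Suppose $t$ plays the role $(i,P,z)$ or $(j,P,z)$. Choose the other row, then $P'$, then $y'$, each in at most $r$ ways. Now $(y,T)$ is a spoke at $P$ with $y\neq y'$, $T\in J(y')$ and $i\in I(y)$, so (G1) bounds the number of ways to finish. Suppose $t$ plays the role $(i,P,y)$ or $(i,T,y)$. Choose the other column, then $z$, then $j$, each in at most $r$ ways, and apply (G1) to $(y',P')$. The other four roles follow by reversing the step. This proves the claim. Since $q\mu>p(r-1)\geq r^3/(4\lambda)$, we get $\sum_f\kappa_0(f,t)\lesssim1/r$.

For an edge $g$ incident with a symbol $y$ and a triangle $t=(i,P,y)$, let $\kappa_1(g,t)=\nu(g,iP)$ be $1/r$ if $g\in t$, and $1/r^2$ otherwise. For a cell $g$, put $\nu(g,g)=1$. All other values of $\kappa_1$ and $\nu$ are zero. Put
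$$\kappa(g,t)=C\Big(\kappa_1(g,t)+\sum_f\nu(g,f)\kappa_0(f,t)\Big),$$
with $C$ a large constant. The row and column sums of $\nu$ are $O(1)$, and $\nu(g,f)\leq1/r$ for $f\neq g$. The function $\kappa_1$ clearly satisfies (a) and (b). Hence $\kappa$ does too.

Finally, $t$ is one of the triangles (\ref{collar}) with probability $O(\sum_{g\in Z}\kappa_1(g,t))$. A cell $f$ is the cell $jP$ or $jQ$ of a given passage with probability $O(\sum_{g\in Z}\nu(g,f))$. Each step of a bridge is within time $2n$ of one of its ends. So (c) follows from (B). $\Box$

\begin{lem}\label{real}
Every circulation $h$ equals $\partial x$ for some $x$ with $\|x\|_\infty\lesssim\|h\|_\infty/r$.
\end{lem}

\textbf{Proof:} Let $\|h\|_\infty=1$, and let $h(y)$ be the total flow into the symbol $y$. Put
$$x_1(i,P,y)=\frac{h(Py)+h(yi)}{r}-\frac{h(y)}{r^2}.$$
Then $\|x_1\|_\infty\leq3/r$, and $h'=h-\partial x_1$ is supported on the cells, with $\|h'\|_\infty\leq4$. Being a circulation, $h'$ has zero row and column sums. Therefore
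$$h'=\frac1{pq}\sum_{i\neq i',\,P\neq P'}h'(iP)\,(iP-iP'-i'P+i'P').$$
For each term, choose uniformly a pair of distinct symbols $y,y'$ such that $(i',P,y)$ and $(i,P',y')$ are triangles. Let $Z$ be the directed cycle $iPyi'P'y'$. The bracket is the boundary of the random disc of $Z$ minus these two triangles. Substitute this and take expectations. The total absolute weight of the cycles $Z$ through a given edge is $O(1)$. The total absolute weight with which a given triangle is subtracted is $O(1/r)$. By Lemma \ref{disc}(a) and (c), every triangle receives a coefficient of size $\lesssim1/r$. $\Box$

\medskip
\textbf{An absorbing set of edges.}

\begin{nota}
Put $\rho=r^{-1/4000}$. For edges $f\neq g$ put $\bar\kappa(g,f)=\sum_{t\ni f}\kappa(g,t)$, and put $\bar\kappa(g,g)=0$. Let $N(g)$ be the set of the $2r$ other edges of the triangles on $g$. Let $\Phi$ consist of the following functions on the edges:
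\begin{itemize}
\item for each edge $g$, the functions $\bar\kappa(g,\cdot)$, $\bar\kappa(\cdot,g)$ and $1_{N(g)}/r$;
\item for each vertex $w$, the indicator of the edges at $w$ divided by $\deg w$.
\end{itemize}
There are at most $r^7$ of these functions. Each has sum $\lesssim1$ and values $\lesssim r^{-1/2}$. An edge set $F$ is \textbf{light} if $\phi(F):=\sum_{f\in F}\phi(f)\lesssim\rho$ for all $\phi\in\Phi$.
\end{nota}

We shall construct only a bounded number of light sets, so the constants hidden in this definition remain absolute.

\begin{lem}\label{pack}
Let $F$ be an edge set. Let $B_1,B_2,\dots$ be at most $r^{10}$ random edge sets, each of size $\lesssim1$. Suppose that for all $k$ and all edges $f$,
$$\PP(B_k\cap F\neq\emptyset)\leq\tfrac14,\qquad\PP(f\in B_k)\lesssim r^{-1/2},\qquad\sum_k\PP(f\in B_k)\lesssim\rho .$$
Then we can choose a possible value of each $B_k$ so that the chosen sets are disjoint from $F$ and from each other, and their union is light.
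\end{lem}

\textbf{Proof:} Put $\phi_k(f)=\PP(f\in B_k)$. Choose the sets in turn, conditioning each to avoid $F$ and the earlier choices. Stop if this event has probability less than $1/2$. The conditioning at most doubles probabilities. Let $\phi$ be a member of $\Phi$ or one of the $\phi_k$. The conditional expectations of the variables $\phi(B_k)$ have sum at most $2\sum_f\phi(f)\sum_k\phi_k(f)\lesssim\rho$, and each variable is $\lesssim r^{-1/2}$. By (C), it is overwhelmingly likely that the union $U$ of the chosen sets has $\phi(U)\lesssim\rho$ for all these $\phi$. In that case $\phi_k(U)\leq1/4$ for every $k$, so the process did not stop. $\Box$

\medskip
Let $\cQ_d$ be the graph of the $d$-dimensional cube. A \textbf{chain} is an integer combination of oriented edges, where reversing an edge changes its sign. Its \textbf{divergence} at a vertex is the inflow minus the outflow.

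\begin{lem}\label{cube}
(a) A function $\cQ_d\to\{0,\pm1\}$ with sum zero is the divergence of a chain with coefficients in $\{0,\pm1\}$.

(b) Let $K$ be a positive integer. A chain on $\cQ_d$ with divergence zero and coefficients in $[-K,K]$ is an integer combination of the oriented squares of $\cQ_d$, with coefficients in $[-K,K]$.

(c) Any disjoint pairs of vertices of $\cQ_d$ can be joined by paths of length at most $2d$, so that each edge is used $O(d)$ times.
\end{lem}

\textbf{Proof:} At least $\min(|S|,2^d-|S|)$ edges leave any vertex set $S$. So (a) follows from the integral max-flow min-cut theorem.

For (b) we use induction on $d$, the case $d\leq1$ being trivial. View $\cQ_d$ as $\cQ_{d-1}\times\{0,1\}$. The chain consists of chains $c_0,c_1$ on the two copies of $\cQ_{d-1}$, and coefficients $u(a)$ on the edges from $(a,0)$ to $(a,1)$. Both $c_0$ and $-c_1$ have divergence $u$. Hence so does $(c_0-c_1)/2$. As $u$ is integral, the edges on which $(c_0-c_1)/2$ is not an integer form a subgraph with even degrees. Decompose this subgraph into cycles and add $1/2$ around each. We get a chain $c$ with divergence $u$, which differs from $(c_0-c_1)/2$ by at most $1/2$ on every edge.

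For each edge $ab$ of $\cQ_{d-1}$, subtract $c(ab)$ times the square $(a,0)$, $(b,0)$, $(b,1)$, $(a,1)$. This removes $u$, and leaves the chains $c_0-c$ and $c_1+c$ on the two copies. Both have divergence zero and are within $1/2$ of $(c_0+c_1)/2$. So these two chains, and $c$ itself, have coefficients in $[-K,K]$. Apply the induction hypothesis to the two copies.

For (c) we follow \cite{vb}. For each pair choose a uniformly random vertex. Go to it from both members of the pair by correcting the coordinates in order. An edge in direction $k$ can be used from only $2^k$ starting vertices, and from each with probability $2^{-k}$. So its expected load is at most $1$. By (C), there is a choice in which all loads are $O(d)$. Now shorten the resulting walks to paths. $\Box$

\begin{lem}\label{absorb}
For every light set $R$ there is a light set $A$, disjoint from $R$, such that $A\cup L$ has a triangle decomposition for every balanced $L\subseteq R$.
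\end{lem}

\textbf{Proof:} We first build an auxiliary multigraph $\Gamma$. For each vertex $w$ of $G$ which meets $R$, let $2^{d_w}$ be the least power of two not less than the number of edges of $R$ at $w$. Let $2^d$ be the least power of two not less than $\sum2^{d_w}$, so that $d=O(\log r)$. Placing the largest first, we find disjoint subcubes $\cQ^w$ of $\cQ_d$ of dimensions $d_w$. Define a map $\psi$ from the vertices of $\cQ_d$ to the vertices of $G$ which meet $R$, as follows. Send $\cQ^w$ to $w$, and distribute the remaining vertices so that $|\psi^{-1}(w)|\leq2^{d_w+1}$. Since $R$ is light, $|\psi^{-1}(w)|\lesssim\rho\deg w$.

For each edge $f=ww'$ of $R$ choose $a_f\in\cQ^w$ and $b_f\in\cQ^{w'}$, with all these vertices distinct. Join $a_f$ to $b_f$ by a path $\gamma_f$ as in Lemma \ref{cube}(c). Form $\Gamma$ by adding to $\cQ_d$, for each $f$, a new edge (a chord) from $a_f$ to each later vertex of $\gamma_f$. Let $f^*$ be the chord which ends at $b_f$. The \textbf{faces} of $\Gamma$ are:

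(i) the squares of $\cQ_d$;

(ii) for each $f$ and each edge of $\gamma_f$, the cycle formed by this edge and the chords of $f$ to its ends (there is only one such chord for the first edge);

(iii) each single edge inside a subcube $\cQ^w$.

\noindent Each face is a walk of length at most four whose two ends have the same image under $\psi$. Each vertex of $\Gamma$ has degree $\lesssim1$, and each edge lies in $\lesssim1$ faces.

We claim that there is an integer $K\lesssim1$ with the following property. For each balanced $L\subseteq R$, the chain $L^*=\sum_{f\in L}f^*$ is an integer combination of faces with coefficients in $[-K,K]$. Indeed, the divergence of $L^*$ takes values in $\{0,\pm1\}$, vanishes outside the subcubes, and has sum zero on each $\cQ^w$. By Lemma \ref{cube}(a), it is the divergence of a combination $c$ of faces (iii) with coefficients in $\{0,\pm1\}$. Now
$$L^*=\sum_{f\in L}(f^*-\gamma_f)+c+\Big(\sum_{f\in L}\gamma_f-c\Big).$$
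Each $f^*-\gamma_f$ is a signed sum of the faces (ii) belonging to $f$. The last term is a chain on $\cQ_d$ with divergence zero and coefficients $O(d)$, so Lemma \ref{cube}(b) applies to it. This proves the claim.

Next we realize $\Gamma$ in $G$. Take $K$ copies of each face in each of its two directions. For every copy, and every edge of it traversed from $a$ to $b$, we want a private directed trail from $\psi(a)$ to $\psi(b)$. We call these trails \textbf{connectors}.

A random connector from $w$ to $w'$ is obtained as follows. Run the simple forward random walk in $G$ from $w$, until it is at a row after at least three moves. Independently, run the backward walk from $w'$, until it is at a column after at least three moves. This row and this column are uniformly distributed, and we join them by their cell. The result has length at most $11$. It repeats an edge with probability $O(1/r)$, and we condition on no repetition. It contains a given edge with probability $O(1/r)$. It meets $R$ with probability $\lesssim\rho$, because $R$ contains a proportion $\lesssim\rho$ of the edges at every vertex.

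The number of connectors which start or end at $w$ is $\lesssim\rho\deg w$. The measure $\deg$ is stationary for both walks, and the joining cells are uniform. So the expected number of connectors on any given edge is $\lesssim\rho$. By Lemma \ref{pack}, we can choose edge-disjoint connectors which avoid $R$ and have a light union $A_1$. Each edge of $\Gamma$ carries equally many of them in its two directions. We regard each $f\in R$ as one further connector on $f^*$, in the direction of $f^*$.

Let $\mathcal Z$ be the following family of closed directed trails of $G$:
\begin{itemize}
\item for each copy of a face, the union of its connectors;
\item the union of any two opposite connectors on the same edge of $\Gamma$.
\end{itemize}
These trails have length at most $44$, and each edge of $R\cup A_1$ is in $\lesssim1$ of them. For each balanced $L\subseteq R$, the set $A_1\cup L$ is a disjoint union of members of $\mathcal Z$. To see this, write $L^*$ as in the claim. For each face with coefficient $k$, take $|k|$ of its copies, in the direction given by the sign of $k$. On each edge of $\Gamma$, the connectors of $A_1\cup L$ which remain are equally divided between the two directions, so we can pair them off.

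Finally, split each member of $\mathcal Z$ into directed cycles. For each of these cycles $Z$, let $B_Z$ be the interior of its random disc. By Lemma \ref{disc}, $\PP(f\in B_Z)\leq\sum_{g\in Z}\bar\kappa(g,f)\lesssim r^{-1/2}$. Since $R\cup A_1$ is light, we have
$$\PP(B_Z\cap(R\cup A_1)\neq\emptyset)\lesssim\rho,\qquad\sum_Z\PP(f\in B_Z)\lesssim\sum_{g\in R\cup A_1}\bar\kappa(g,f)\lesssim\rho .$$
By Lemma \ref{pack}, we can choose discs whose interiors are disjoint from each other and from $R\cup A_1$, and have a light union $A_2$. Put $A=A_1\cup A_2$. Given $L$, write $A_1\cup L$ as a disjoint union of members of $\mathcal Z$. Take the positive triangles of the discs belonging to these members, and the negative triangles of all the other discs. They decompose $A\cup L$. $\Box$

\medskip
\textbf{Construction of the triple array.}

\begin{theo}\label{main}
There is an absolute constant $r_0$ with the following property. Let $r\geq r_0$. Let $D_1$ be a symmetric $2-(p,r,\lambda)$ design, and let $D_2$ be a resolvable $2-(q,r,\mu)$ design with $p$ parallel classes. Then $\mathbb{B}(D_1,D_2,\pi)$ is orderable for all but at most $p!/r$ of the $p!$ labellings $\pi$. In particular, there is a $p\times q$ triple array on $pq/r$ symbols.
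\end{theo}

\textbf{Proof:} By Lemma \ref{good}, it suffices to find a triangle decomposition of $G$ when $\pi$ is good.

Put each edge into a set $R_0$ independently with probability $\rho$. By (C), it is overwhelmingly likely that $R_0$ is light. It is also overwhelmingly likely that each edge of $G$ is in at least $\rho^2r/2$ triangles whose other two edges are in $R_0$, since the number of these triangles is binomial with mean $\rho^2r$. Fix such an $R_0$. For $f\in R_0$, let $B_f$ be the other two edges of a uniformly random triangle on $f$. Lemma \ref{pack} applies with $F=R_0$. It extends $R_0$ to a light set $R$ which is a disjoint union of triangles. Take $A$ as in Lemma \ref{absorb}. Both $R$ and $A$ are balanced (for $A$, take $L=\emptyset$). So the set $G'$ of the remaining edges is balanced. By lightness, for each edge of $G'$, a proportion $\lesssim\rho$ of its triangles are not contained in $G'$.

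We next find a fractional decomposition of $G'$. Let $x_0$ be $1/r$ on the triangles of $G'$ and zero elsewhere. Then $h_1=G'-\partial x_0$ is a circulation supported on $G'$, with $\|h_1\|_\infty\lesssim\rho$. Given such a circulation $h_k$, write it as $\partial x$ by Lemma \ref{real}. Let $x_k$ be the restriction of $x$ to the triangles of $G'$, and put $h_{k+1}=h_k-\partial x_k$. This is again a circulation supported on $G'$. Its value on an edge of $G'$ is the sum of $x$ over the discarded triangles on that edge. Hence $\|h_{k+1}\|_\infty\lesssim\rho\|h_k\|_\infty$, and so $\|h_{k+1}\|_\infty\leq\|h_k\|_\infty/2$. It follows that $x_*=\sum_{k\geq0}x_k$ converges, that $\partial x_*=G'$, and that $x_*(t)=(1+o(1))/r$ for each triangle $t$ of $G'$.

Retain each triangle $t$ of $G'$ independently with probability $rx_*(t)/2$. For some outcome, every edge of $G'$ is in $r/2\pm r^{2/3}$ retained triangles. View these triangles as a $3$-uniform hypergraph on the set $G'$. Its codegrees are at most one. Apply (N) with $D=r/2+r^{2/3}$ and the functions $\omega_g(t)=|t\cap N(g)|$, one for each edge $g$ of $G$. They satisfy the hypothesis of (N), because $\omega_g\leq3$ and $|N(g)\cap G'|\geq r$. We obtain edge-disjoint triangles of $G'$ for which the set $U$ of uncovered edges of $G'$ satisfies
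$$|N(g)\cap U|=O(r^{1-1/900})\qquad\text{for every edge } g.$$

For $f\in U$, choose uniformly a triangle on $f$ whose other two edges lie in $R_0$, and let $B_f$ consist of these two edges. For every edge $g$,
$$\PP(g\in B_f)\leq\frac2{\rho^2r}\leq r^{-1/2},\qquad\sum_{f\in U}\PP(g\in B_f)=O(r^{-1/900}\rho^{-2})\leq\rho .$$
By Lemma \ref{pack}, these triangles can be chosen edge-disjoint. We have now covered $G'$ and part of $R$ by edge-disjoint triangles. The uncovered edges form a set $A\cup L$ with $L\subseteq R$. Since $G$, $A$ and all triangles are balanced, so is $L$. By Lemma \ref{absorb}, $A\cup L$ has a triangle decomposition. This completes the decomposition of $G$. $\Box$

\medskip
By Lemma \ref{arith}(a), only finitely many parameter sets have $r<r_0$. So we have:

\begin{cor}
With finitely many exceptions for $(p,q,r)$, a resolvable $p\times q$ triple array with replication number $r$ exists if and only if there exist a symmetric $2$-design with $p$ points and block size $r$, and a resolvable $2$-design with $q$ points, block size $r$ and $p$ parallel classes.
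\end{cor}

\textbf{Example: the lines of $PG(3,s)$.}

Let $s$ be a prime power, and let $D_1$ be the plane $PG(2,s)$. Let $D_2$ be the design of points and lines of $PG(3,s)$, a $2-((s+1)(s^2+1),s+1,1)$ design. Denniston \cite{de} and Beutelspacher \cite{be} proved that the lines of $PG(3,s)$ can be partitioned into $s^2+s+1$ spreads. Fix such a partition. Then Notation \ref{constr} applies with
$$r=s+1,\quad p=s^2+s+1,\quad q=(s+1)(s^2+1),\quad v=(s^2+1)(s^2+s+1).$$
Here $p+q-1=(s+1)(s^2+s+1)$. So $v/(p+q-1)=(s^2+1)/(s+1)$, which is the upper bound of Theorem \ref{upper}.

An isomorphism between two of the resulting arrays induces a collineation of $PG(2,s)$ on the rows and a collineation of $PG(3,s)$ on the columns. These two collineations and one of the labellings determine the other labelling. For large $s$ there are at most $s^{24}$ such pairs of collineations. Theorem \ref{main} therefore gives:

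\begin{cor}\label{series}
For every sufficiently large prime power $s$, there is a non-extremal $(s^2+s+1)\times(s+1)(s^2+1)$ triple array on $(s^2+1)(s^2+s+1)$ symbols. Indeed, there are at least $(s^2+s+1)!/s^{25}$ pairwise non-isomorphic such arrays. They attain the upper bound of Theorem \ref{upper}. In particular, $v/(p+q-1)$ is unbounded over non-trivial triple arrays.
\end{cor}

\textbf{Remark}. The case $s=2$ of these parameters is the $7\times15$ array asked for by Preece. We have not computed $r_0$, and the proof would give a very large value. So the existence of these arrays for every prime power $s$ is not settled here. Nor do we know whether every labelling is orderable when $r$ is large. The $21\times15$ arrays of \cite{go} are the case $s=2$ of a second series of parameters, namely $p=s^4+s^2+1$, $q=(s+1)(s^2+1)$, $r=s^2+1$. For large prime powers $s$, Theorem \ref{main} produces such an array from any resolvable $2-((s+1)(s^2+1),s^2+1,s^3-s^2+s)$ design. We do not know whether these designs exist.

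\begin{thebibliography}{99}

\bibitem{agr} H. Agrawal, Some methods of construction of designs for two-way elimination of heterogeneity, J. Amer. Statist. Assoc. 61 (1966), 1153--1171.

\bibitem{sb} S. Bagchi, On two-way designs, Graphs Combin. 14 (1998), 313--319.

\bibitem{bb} S. Bagchi and B. Bagchi, Triple arrays from ovals in finite projective planes, arXiv:2607.20275.

\bibitem{bs} S. Bagchi and K. R. Shah, On the optimality of a class of row-column designs, J. Statist. Plann. Inference 23 (1989), 397--402.

\bibitem{be} A. Beutelspacher, On parallelisms in finite projective spaces, Geom. Dedicata 3 (1974), 35--40.

\bibitem{cfs} Guantao Chen, F. Folz and S. Shan, Sharp bounds for the Overfull Conjecture in graphs and multigraphs, arXiv:2611.32763.

\bibitem{cyz} Guangzhou Chen, Y. Yue and Y. Zhang, The existence spectrum of near triple arrays with four rows, arXiv:2609.23584.

\bibitem{dp} M. Delcourt and L. Postle, Refined absorption: a new proof of the Existence Conjecture, arXiv:2402.17855.

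\bibitem{de} R. H. F. Denniston, Some packings of projective spaces, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 52 (1972), 36--40.

\bibitem{egj} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, Combin. Probab. Comput. 29 (2020), 868--885.

\bibitem{gklo} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, Mem. Amer. Math. Soc. 284 (2023).

\bibitem{go} A. Gordeev and L.-D. \"Ohman, Resolvable triple arrays, arXiv:2512.08681.

\bibitem{ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{ke} P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{lm} N. Linial and R. Meshulam, Homological connectivity of random 2-complexes, Combinatorica 26 (2006), 475--487.

\bibitem{mc} J. P. McSorley, N. C. K. Phillips, W. D. Wallis and J. L. Yucas, Double arrays, triple arrays and balanced grids, Des. Codes Cryptogr. 35 (2005), 21--45.

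\bibitem{nc} T. Nilson and P. J. Cameron, Triple arrays from difference sets, J. Combin. Des. 25 (2017), 494--506.

\bibitem{pre} D. A. Preece, W. D. Wallis and J. L. Yucas, Paley triple arrays, Australas. J. Combin. 33 (2005), 237--246.

\bibitem{tr} J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12 (2012), 389--434.

\bibitem{vb} L. G. Valiant and G. J. Brebner, Universal schemes for parallel communication, Proc. 13th ACM Symposium on Theory of Computing (1981), 263--277.

\bibitem{yu} J. L. Yucas, The structure of a $7\times15$ triple array, Congr. Numer. 154 (2002), 43--47.

\end{thebibliography}

\end{document}
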